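\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sufficiency of the rank condition for the Robin problem]{Sufficiency of the rank condition for a coupled system of wave equations with coupled Robin boundary controls on generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Rao found a rank condition of Kalman's type which is necessary for the approximate boundary controllability of a coupled system of wave equations with coupled Robin boundary controls. We prove that it is also sufficient, for all the coupling and control matrices at once, as soon as an open piece of the controlled boundary is non-analytic in an explicit quantitative sense. This holds for a generic smooth domain in every dimension $n\geqslant2$, and it cannot be dispensed with. No geometric control condition is needed, and the control time is the optimal time of a single wave equation. We then characterize the approximate boundary synchronization by groups in the pinning sense on these domains, without any assumption of minimal rank or of compatibility.
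\end{abstract}

\maketitle

\section{Introduction}

The approximate boundary controllability and synchronization of coupled wave equations have been studied by Li and Rao, first with Dirichlet controls \cite{LR16,LR18} and later with coupled Robin controls \cite{LR21}; see also the monograph \cite{Book}. In this theory, rank conditions of Kalman's type are necessary for controllability. The main difficulty is to know when they are sufficient.

Let $\Omega\subset\rr^n$, $n\geqslant2$, be a bounded domain with $C^\infty$ boundary $\Gamma=\Gamma_1\cup\Gamma_0$, where $\overline\Gamma_1\cap\overline\Gamma_0=\emptyset$ and $\Gamma_0$ may be empty. Let $A,B$ be real matrices of order $N$, with $B$ similar to a real symmetric matrix, and let $D$ be a real $N\times M$ matrix of rank $M\geqslant1$. We consider the system
\begin{equation}\label{sys}
\begin{cases}
U''-\Delta U+AU=0&\text{in }(0,+\infty)\times\Omega,\\
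U=0&\text{on }(0,+\infty)\times\Gamma_0,\\
\partial_\nu U+BU=DH&\text{on }(0,+\infty)\times\Gamma_1
\end{cases}
\end{equation}
with $M$ boundary controls $H$, and its adjoint system
\begin{equation}\label{adj}
\begin{cases}
\Phi''-\Delta\Phi+A^T\Phi=0&\text{in }\rr\times\Omega,\\
\Phi=0&\text{on }\rr\times\Gamma_0,\\
\partial_\nu\Phi+B^T\Phi=0&\text{on }\rr\times\Gamma_1.
\end{cases}
\end{equation}
Let $\R$ be the matrix whose blocks are the products $A^pB^q\cdots A^rB^sD$; finitely many of them span its image. It is proved in \cite{LR21} that the condition
\begin{equation}\label{rank}
\rank(\R)=N
\end{equation}
is necessary for the approximate null controllability of \eqref{sys}. Sufficiency in finite time and in dimension $n\geqslant 2$ is given there only for $M=N$ and for one cascade system of two equations. The approximate synchronization by $p$-groups is analysed there under the minimal rank condition $\rank(\R)=N-p$.

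Condition \eqref{rank} is not sufficient on every domain: it fails to be so on every ball (Proposition \ref{ball}). We show that such a failure requires the boundary to be very regular. We call an open set $\gamma\subset\Gamma_1$ \emph{wild} if, at a dense set of its points, the Taylor coefficients of order $m$ of the boundary are not bounded by $(C\log m)^m$ for any $C$ (Definition \ref{wild}). Any open piece of $\Gamma_1$ can be made wild by an arbitrarily small $C^\infty$ perturbation, and the whole of $\Gamma_1$ is wild for a generic domain (Proposition \ref{generic}). Put
\[
L(\gamma)=\sup_{x\in\Omega}d_\Omega(x,\gamma),
\]
where $d_\Omega$ is the distance measured along paths in $\Omega$. Our main result (Theorems \ref{main} and \ref{control}) is the following.

\medskip
\noindent\emph{Let $\gamma\subset\Gamma_1$ be wild and $T>2L(\gamma)$. Then for all $N,A,B,D$, a solution of \eqref{adj} satisfies $D^T\Phi=0$ on $(0,T)\times\gamma$ if and only if it takes its values in $\Ker(\R^T)$. In particular, system \eqref{sys} is approximately null controllable at the time $T$, with controls supported in $\gamma$, if and only if $\rank(\R)=N$.}
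\medskip

The time $2L(\gamma)$ is optimal. It depends neither on the number of equations nor on the number of controls. For an observation in the infinite horizon, it is enough that $\gamma$ be nowhere analytic (Theorem \ref{infinite}). As an application, on domains with a wild piece of $\Gamma_1$, system \eqref{sys} is approximately synchronizable by $p$-groups in the pinning sense if and only if $\im(\R)+K=\rr^N$, where $K$ is the largest subspace of synchronized vectors which is invariant for $A$ and $B$ (Theorem \ref{sync}).

The idea is to regard the observed boundary as a free boundary. Suppose that a component $(E,\Phi)$ vanishes on $(0,T)\times\gamma$. If $(BE,\Phi)$ or $(AE,\Phi)$ does not, then $\gamma$ is the free boundary of a non-degenerate overdetermined problem, and this forces it to be almost analytic somewhere. On a wild set, the vanishing therefore passes from $E$ to $BE$ and $AE$, and so to the whole of $\im(\R)$. The problem is hyperbolic and is posed on a finite time interval, so the known regularity theorems for free boundaries do not apply. We replace it by a sequence of elliptic problems, satisfied up to exponentially small errors.

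Two points remain open. We do not know whether ``wild'' can be weakened to ``nowhere analytic'' in finite time. For synchronization in the consensus sense, our characterization needs an additional algebraic hypothesis, which holds in particular for Neumann controls and under the usual compatibility conditions.

The paper is organized as follows. In \S2 we recall the framework and show that wild boundaries are generic. Two lemmas on analytic approximation are proved in \S3 and applied in \S4 to the regularity of the observed boundary. The uniqueness of continuation and its sharpness are established in \S5. The approximate controllability is treated in \S6, and the synchronization by groups in \S7.

We close with some comments on earlier work. For \emph{internal} observation, Kalman's condition is necessary and sufficient \cite{LR22}, and the corresponding theory of synchronization is developed in \cite{LR24}. For \emph{boundary} observation, the sufficiency results known to us concern special couplings or special domains: nilpotent systems \cite{LRnil}, cascade systems under geometric conditions \cite{Al03,Al13}, one space dimension \cite{AdT,LR16}, balls \cite{ZLR}, and the systems of two equations listed in \cite[\S5]{LR21}. For parabolic systems, Olive \cite{Olive} proved sufficiency in the absence of spectral resonances. Our result allows resonances.

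The analyticity of elliptic free boundaries through the hodograph transformation is due to Kinderlehrer and Nirenberg \cite{KN}. It was applied to the Pompeiu problem by Williams \cite{Wi}, and to time-harmonic non-scattering by Cakoni and Vogelius \cite{CV} and by Salo and Shahgholian \cite{SS}. We borrow from these works the principle that a non-analytic boundary rules out solutions of an overdetermined problem. In control theory, corners were used for a similar purpose by Osses and Puel \cite{OP}. Lemma \ref{lemA} adapts the parameter trick of Angenent \cite{An}, in the localized form of \cite{EPS}.

\section{Preliminaries}

Throughout the paper, $(\cdot,\cdot)$ is the inner product of $\rr^N$ and $V=\Ker(\R^T)$. Let $\mathcal H_0=L^2(\Omega)$, let $\mathcal H_1$ be the space of $H^1(\Omega)$ functions vanishing on $\Gamma_0$, and let $\mathcal H_{-1}$ be its dual. We put
\[
\mathcal X=(\mathcal H_1)^N\times(\mathcal H_0)^N,\qquad
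\mathcal Y=(\mathcal H_0)^N\times(\mathcal H_{-1})^N .
\]
For a subspace $S\subset\rr^N$, we write $\mathcal X_S$ and $\mathcal Y_S$ for the subspaces of states with values in $S$. We use two results of Li and Rao.

\begin{lem}[{\cite[\S2]{LR21}}]\label{alg}
$V$ is the largest subspace of $\Ker(D^T)$ which is invariant for $A^T$ and $B^T$. Equivalently, $\im(\R)=V^\perp$ is the smallest subspace which contains $\im(D)$ and is invariant for $A$ and $B$.
\end{lem}

\begin{proposition}[{\cite[\S3]{LR21}}]\label{wp}
System \eqref{adj} generates a $C^0$ group on $\mathcal X$. For any initial state in $\mathcal Y$ and any $H\in L^2_{loc}([0,+\infty);L^2(\Gamma_1))^M$, system \eqref{sys} has a unique weak solution, with $(U,U')$ continuous in $\mathcal Y$. It depends continuously on the data and is characterized by
\begin{equation}\label{dual}
\Big[\big\langle(U',-U),(\Phi,\Phi')\big\rangle\Big]_0^t=\int_0^t\!\!\int_{\Gamma_1}H\cdot D^T\Phi\,d\Gamma\,ds
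\end{equation}
for all $t\geqslant0$ and all solutions $\Phi$ of \eqref{adj}.
\end{proposition}

For $H=0$, system \eqref{sys} generates a group on $\mathcal Y$ whose generator has the domain $\mathcal X$. We record three standard consequences.

(P1) If $S$ is invariant for $A^T$ and $B^T$, then $\mathcal X_S$ is invariant under \eqref{adj}. Indeed, the restriction of $B^T$ to $S$ is diagonalizable over $\rr$, so the system can be solved in $\mathcal X_S$. Likewise, if $S$ is invariant for $A$ and $B$, then $\mathcal Y_S$ is invariant under \eqref{sys} with $H=0$.

(P2) Two solutions of \eqref{sys} with the same initial data and different controls differ by a function with values in $\im(\R)$. This follows from \eqref{dual} with $\Phi$ taking values in $V$.

(P3) If $\Phi$ solves \eqref{adj} and $\eta\in C_c^\infty(\rr)$, then the convolution in time $\eta*\Phi$ is a solution of class $C^\infty(\rr\times\overline\Omega)$, and each of its derivatives grows at most exponentially in $|t|$. This follows by iterating the elliptic estimate
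\[
\|\Phi(t)\|_{H^{m+2}}\leqslant C_m\big(\|\Phi''(t)\|_{H^m}+\|\Phi(t)\|_{H^{m+1}}\big).
\]
The same holds for the weak solutions of \eqref{sys} with $H=0$.

We also need the Holmgren--John theorem, in the following form.

\begin{lem}\label{holm}
Let $O\subset\rr^n$ be a domain, $O'\subset O$ a non-empty open set and $A_0$ a constant square matrix. If a distribution $w$ solves $w''-\Delta w+A_0w=0$ in $(0,T)\times O$ and vanishes in $(0,T)\times O'$, then it vanishes wherever $d_O(x,O')<\min(t,T-t)$.
\end{lem}

Indeed, each component of $w$ is annihilated by $\det((\partial_t^2-\Delta)I+A_0)$. This scalar operator has constant coefficients and the same characteristics as the wave operator, so \cite[Theorem 8.6.8]{Ho} applies along chains of balls.

We now define the class of boundaries. Given $x_0\in\Gamma_1$, choose orthonormal coordinates $x=(x',x_n)$ centered at $x_0$ such that, near $x_0$,
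\begin{equation}\label{graph}
\Omega=\{x_n>\varphi(x')\},\qquad\varphi(0)=0,\quad\nabla\varphi(0)=0 .
\end{equation}
The numbers
\[
\tau_m(x_0)=\max_{e\in\rr^{n-1},\,|e|=1}\ \frac1{m!}\Big|\frac{d^m}{ds^m}\varphi(se)\big|_{s=0}\Big|
\]
do not depend on this choice.

\begin{definition}\label{wild}
The point $x_0$ is \emph{wild} if
\[
\limsup_{m\to+\infty}\frac{\tau_m(x_0)^{1/m}}{\log m}=+\infty .
\]
A non-empty open set $\gamma\subset\Gamma_1$ is \emph{wild} if its wild points are dense in it. It is \emph{nowhere analytic} if none of its non-empty open subsets is a real analytic hypersurface.
\end{definition}

Without the factor $\log m$, the condition at $x_0$ would say that the Taylor series of $\varphi$ has radius of convergence zero. A wild set is nowhere analytic.

For $\theta\in C^\infty(\Gamma_1)$ small in $C^1$, put $x^\theta=x+\theta(x)\nu(x)$. Replacing $\Gamma_1$ by $\{x^\theta:x\in\Gamma_1\}$ gives a new smooth domain.

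\begin{proposition}\label{generic}
Let $\gamma\subset\Gamma_1$ be non-empty and open, for example $\gamma=\Gamma_1$. Let $\mathcal U$ be a small $C^1$ neighborhood of $0$ in the Fr\'echet space of the functions $\theta\in C^\infty(\Gamma_1)$ vanishing outside $\gamma$. Then $\{x^\theta:x\in\gamma\}$ is wild for all $\theta$ in a dense $G_\delta$ subset of $\mathcal U$.
\end{proposition}

\begin{proof}
Let $\{a_i\}$ be a dense sequence in $\gamma$. For $j\geqslant2$, let $\mathcal U_{ij}$ be the set of $\theta\in\mathcal U$ such that $\tau_m(a_i^\theta)>(j\log m)^m$ for some $m\geqslant j$. This set is open, since $\tau_m(a_i^\theta)$ depends continuously on the $m$-jet of $\theta$ at $a_i$.

To see that it is dense, fix $\theta\in\mathcal U$ and an arbitrarily large $m\geqslant j$. Write the perturbed boundary near $a_i^\theta$ as in \eqref{graph}, and add to $\varphi$ the function $\epsilon^{-1/2}x_1^m\chi(x'/\epsilon)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As $\epsilon\to0$, this function tends to $0$ in $C^{m-1}$. The point $a_i^\theta$ and its tangent plane are unchanged, and $\tau_m$ tends to $+\infty$ there. The new boundary corresponds to some $\theta_\epsilon\in\mathcal U_{ij}$ with $\theta_\epsilon\to\theta$ in $C^{m-1}$. Baire's theorem now applies to $\bigcap_{i,j}\mathcal U_{ij}$.
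\end{proof}

\section{Two lemmas on analytic approximation}

The first lemma says that the trace of an approximate solution of an analytic elliptic problem is close to an analytic function. We write $y=(y_0,\dots,y_n)\in\rr^{n+1}$. We denote by $\mathbb B_a$ the open ball of radius $a$ centered at $0$, and by $\mathbb B_a^+$ its part where $y_n>0$. In this lemma, $\Delta$ is the Laplacian of $\rr^{n+1}$.

\begin{lem}\label{lemA}
There are $\epsilon_0,h_0,C_0>0$, depending only on $n$ and $N$, with the following property. Let $0<\varrho\leqslant1$. Let $P$ and $Q$ be $\cc^{N+1}$-valued functions, holomorphic and bounded by $\epsilon_0\varrho$ in the polydiscs of radius $\varrho$ centered at the origin. Assume that $W\in C^3(\overline{\mathbb B_1^+};\rr^{N+1})$ satisfies $\|W\|_{C^3}\leqslant\epsilon_0\varrho$ and
\begin{equation}\label{ell}
\begin{cases}
\Delta W=P(W,\nabla W,\nabla^2W)+G&\text{in }\mathbb B_1^+,\\
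\partial_nW=Q(W,\nabla W)&\text{on }\{y_n=0\}.
\end{cases}
\end{equation}
Then there is a function $g$, holomorphic and bounded by $1$ in $\{h\in\cc^n:|h_i|<h_0\}$, such that
\[
|W(h,0)-g(h)|\leqslant C_0\|G\|_{C^1}
\]
at the real points $h$ of this polydisc.
\end{lem}

\begin{proof}
All constants in this proof depend only on $n$ and $N$. Fix a smooth domain $\mathcal O$ with $\mathbb B^+_{3/4}\subset\mathcal O\subset\mathbb B_1^+$. Fix $\chi\in C_c^\infty(\mathbb B_{1/2})$ with $\chi(0)=1$, and $\zeta\in C_c^\infty(\mathbb B_{3/4})$ with $0\leqslant\zeta\leqslant1$ and $\zeta=1$ on $\mathbb B_{1/2}$. We use complex H\"older spaces with submultiplicative norms, and put
\[
\mathcal E=C^{2,1/2}(\overline{\mathcal O})^{N+1},\qquad
\mathcal F=C^{0,1/2}(\overline{\mathcal O})^{N+1}\times C^{1,1/2}(\partial\mathcal O)^{N+1}.
\]
The operator
\[
\mathcal LY=\big(\Delta Y,\ \partial_\nu Y+(1-\zeta)Y\big)
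\]
is injective on $\mathcal E$ by Green's formula. By the Schauder theory and the Fredholm alternative \cite[\S6.7]{GT}, it is an isomorphism of $\mathcal E$ onto $\mathcal F$.

We identify $h\in\cc^n$ with $(h,0)\in\cc^{n+1}$. For small real $h$, the map $\pi_h(y)=y+\chi(y)h$ is a diffeomorphism of $\overline{\mathcal O}$. It preserves $y_n$ and is the identity outside the support of $\chi$. For any function $f$,
\[
(\partial_if)\circ\pi_h=\mathcal D_i(f\circ\pi_h),\qquad
\mathcal D_i=\partial_i-\frac{\partial_i\chi}{1+h\cdot\nabla\chi}\,h\cdot\nabla .
\]
The operators $\mathcal D_i$ are defined for small complex $h$ and depend holomorphically on $h$. Put
\[
\mathcal N_h(Y)=\Big(\sum_{i=0}^n\mathcal D_i^2Y-\Delta Y-P(Y,\mathcal DY,\mathcal D^2Y),\ \
\zeta\big[(\partial_n-\mathcal D_n)Y+Q(Y,\mathcal DY)\big]\Big).
\]
On the part of $\partial\mathcal O$ where $\zeta\neq0$ we have $\partial_\nu=-\partial_n$. Hence, for small real $h$, it follows from \eqref{ell} that $W_h=W\circ\pi_h$ satisfies
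\begin{equation}\label{Wh}
\mathcal LW_h+\mathcal N_h(W_h)=(G\circ\pi_h,\ \beta),\qquad\beta=(1-\zeta)(\partial_\nu W+W).
\end{equation}
Note that $\beta$ does not depend on $h$.

Choose $c_1\in(0,1)$ such that the following holds for small complex $h$ and for $Y$ in the ball $\mathcal B=\{\|Y\|_{\mathcal E}\leqslant c_1\varrho\}$. Each entry of $(Y,\mathcal DY,\mathcal D^2Y)$ has norm at most $\varrho/2$ in $C^{0,1/2}(\overline{\mathcal O})$, and each entry of $(Y,\mathcal DY)$ has norm at most $\varrho/2$ in $C^{1,1/2}(\partial\mathcal O)$.

The Taylor coefficients of order $q$ of $P$ and $Q$ are bounded by $\epsilon_0\varrho^{1-q}$. Summing the Taylor series in these two Banach algebras, we see that $\mathcal N_h(Y)$ is holomorphic in $(h,Y)$ and that, on $\mathcal B$,
\begin{gather*}
\|\mathcal N_h(Y)\|_{\mathcal F}\leqslant C(\epsilon_0+|h|)\varrho,\\
\|\mathcal N_h(Y)-\mathcal N_h(\widetilde Y)\|_{\mathcal F}\leqslant C(\epsilon_0+|h|)\|Y-\widetilde Y\|_{\mathcal E}.
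\end{gather*}
Moreover, $\|(0,\beta)\|_{\mathcal F}\leqslant C\epsilon_0\varrho$, and $\|W_h\|_{\mathcal E}\leqslant C\epsilon_0\varrho$ for real $h$.

Thus, if $\epsilon_0$ and $h_0$ are small, $W_h$ belongs to $\mathcal B$, and
\[
Y\mapsto\mathcal L^{-1}\big[(0,\beta)-\mathcal N_h(Y)\big]
\]
maps $\mathcal B$ into its interior with Lipschitz constant at most $1/2$. Its fixed point $Y_h$ is the uniform limit of the iterates starting from $0$, so it is holomorphic in $h$. For real $h$, comparison with \eqref{Wh} gives
\[
\|W_h-Y_h\|_{\mathcal E}\leqslant2\|\mathcal L^{-1}(G\circ\pi_h,0)\|_{\mathcal E}\leqslant C_0\|G\|_{C^1}.
\]
Since $W_h(0)=W(h,0)$, the function $g(h)=Y_h(0)$ has the required properties.
\end{proof}

The second lemma converts such approximations into bounds on Taylor coefficients.

\begin{lem}\label{lemB}
Let $f$ be a $C^\infty$ function near $0\in\rr$, with Taylor coefficients $f_m$. Assume that for each $k\geqslant k_0\geqslant2$ there is a function $g_k$, holomorphic and bounded by $1$ in the disc of radius $R_k=c/\log k$, such that $|f-g_k|\leqslant C_14^{-k}$ on $(-R_k,R_k)$. Then
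\[
|f_m|\leqslant(C\log m)^m\qquad\text{for }m\geqslant e^4,
\]
where $C$ depends only on $c$, $C_1$ and $k_0$.
\end{lem}

\begin{proof}
Let $q$ be a polynomial of degree at most $d$. Bernstein's inequality on the ellipses with foci $\pm\delta$ gives $|q(z)|\leqslant e^{d|z|/\delta}\max_{[-\delta,\delta]}|q|$ for $z\in\cc$. Hence its coefficients satisfy
\begin{equation}\label{bern}
|q_m|\leqslant a^{-m}e^{da/\delta}\max_{[-\delta,\delta]}|q|\qquad\text{for all }a>0 .
\end{equation}
Let $p_k(s)=\sum_mp_{k,m}s^m$ be the Taylor polynomial of degree $2k$ of $g_k$. By Cauchy's estimates, $|p_{k,m}|\leqslant R_k^{-m}$ and
\[
|f-p_k|\leqslant(C_1+1)4^{-k}\qquad\text{on }[-R_k/2,R_k/2].
\]

We first check that $p_{k,m}\to f_m$ for fixed $m$. Let $q$ be the difference between $p_k$ and the Taylor polynomial of degree $m$ of $f$, and let $\delta=4^{-k/(m+1)}$. For large $k$ we have $|q|\leqslant C_m4^{-k}$ on $[-\delta,\delta]$. Then \eqref{bern} with $d=2k$ and $a=\delta/(2k)$ gives
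\[
|p_{k,m}-f_m|\leqslant eC_m(2k)^m4^{-k/(m+1)}\to0 .
\]

Next, apply \eqref{bern} to $p_{k+1}-p_k$, with $d=2k+2$, $\delta=R_{k+1}/2$ and $a=\delta/2$. Summing over $k$, we obtain
\[
|f_m|\leqslant R_{k_0}^{-m}+C\Big(\frac4c\Big)^m\sum_{k\geqslant k_0}\Big(\frac e4\Big)^k\big(\log(k+1)\big)^m .
\]
Since $\log(k+1)\leqslant\log m+(k+1)/m$, we have
\[
\big(\log(k+1)\big)^m\leqslant(\log m)^me^{(k+1)/\log m}\leqslant(\log m)^me^{(k+1)/4}.
\]
As $e^{5/4}<4$, the series is bounded by $C(\log m)^m$.
\end{proof}

\section{Regularity of the observed boundary}

Let $\gamma\subset\Gamma_1$ be open, let $J$ be an open time interval and let $E\in\rr^N$. For a smooth solution $\Phi$ of \eqref{adj}, we consider two hypotheses. Each comes with a vector $F$:
\begin{align*}
&(\mathrm H_1)\qquad(E,\Phi)=0\ \text{ on }J\times\gamma,&&F=BE;\\
&(\mathrm H_2)\qquad(E,\Phi)=(BE,\Phi)=0\ \text{ on }J\times\gamma,&&F=AE.
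\end{align*}
We will show that $\gamma$ is regular at the points where $(F,\Phi)\neq0$. We fix $x_0\in\gamma$ and use the coordinates \eqref{graph}.

\begin{proposition}\label{key}
Let $\ell\in\{1,2\}$ and $C_1>0$. There are $\Lambda_0,c,C>0$, depending only on $\Omega,\gamma,x_0,A,B,E$ and $C_1$, with the following property. Let $k\geqslant1$, $\Lambda\geqslant\Lambda_0$ and $t_0\in J$. Let $\Phi$ be a smooth solution of \eqref{adj} which satisfies $(\mathrm H_\ell)$, $(F,\Phi(t_0,x_0))=1$ and
\begin{equation}\label{time}
\|\partial_t^{i+j}\Phi(t_0)\|_{C^4(\overline\Omega)}\leqslant C_1\Lambda^jj!\qquad(0\leqslant i\leqslant4,\ 0\leqslant j\leqslant2k).
\end{equation}
Then there is a function $g$, holomorphic and bounded by $1$ in the polydisc of $\cc^{n-1}$ with center $0$ and radius $c/\Lambda$, such that $|\varphi-g|\leqslant C4^{-k}$ at the real points of this polydisc.
\end{proposition}

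\begin{proof}
The constants below are independent of $k$, $\Lambda$ and $\Phi$.

\smallskip
\emph{Step 1. Passage to imaginary time.} For $|\sigma|\leqslant1/(2\Lambda)$ and $x\in\overline\Omega$, put
\[
\Psi(\sigma,x)=\sum_{j=0}^k\frac{(-1)^j\sigma^{2j}}{(2j)!}\,\partial_t^{2j}\Phi(t_0,x),\qquad
\Xi(\sigma,x)=\frac{(-1)^k\sigma^{2k}}{(2k)!}\,\partial_t^{2k+2}\Phi(t_0,x).
\]
Since $(\Delta-A^T)\Phi=\partial_t^2\Phi$, we have
\begin{equation}\label{Psi}
(\partial_\sigma^2+\Delta)\Psi=A^T\Psi+\Xi .
\end{equation}
By \eqref{time}, for $i\leqslant4$ and $|\alpha|\leqslant4$,
\[
|\partial_\sigma^i\partial_x^\alpha\Psi|\leqslant C_1\sum_{q\geqslant0}(\Lambda|\sigma|)^q\leqslant2C_1 .
\]
For $i\leqslant2$, we write $2k+2=(i+2)+(2k-i)$ and get $|\partial_\sigma^i\partial_x^\alpha\Xi|\leqslant C_1(\Lambda|\sigma|)^{2k-i}$. Thus
\begin{equation}\label{bounds}
\|\Psi\|_{C^4}\leqslant C,\qquad\|\Xi\|_{C^2}\leqslant C4^{-k}.
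\end{equation}
On $\Sigma=\{|\sigma|\leqslant1/(2\Lambda)\}\times\gamma$, the boundary conditions hold exactly:
\[
\partial_\nu\Psi+B^T\Psi=0,\qquad(E,\Psi)=(E,\Xi)=0,
\]
and also $(BE,\Psi)=0$ if $\ell=2$. The vector $b=\Psi(0,0)=\Phi(t_0,x_0)$ satisfies $|b|\leqslant C$ and $(F,b)=1$.

\smallskip
\emph{Step 2. A function with non-zero gradient which vanishes on $\Sigma$.} Put $w=(E,\Psi)$ and $Z=\partial_n^{\ell-1}w$, where $\partial_n=\partial/\partial x_n$. Then $\|Z\|_{C^3}\leqslant C$ and
\begin{equation}\label{Zeq}
(\partial_\sigma^2+\Delta)Z=\partial_n^{\ell-1}\big[(AE,\Psi)+(E,\Xi)\big].
\end{equation}
We claim that, on $\Sigma$ near the origin,
\begin{equation}\label{Zbc}
Z=0,\qquad\partial_nZ=\omega^{-\ell}(F,\Psi),\qquad\text{where }\ \omega=(1+|\nabla\varphi|^2)^{1/2}.
\end{equation}
The normal to $\Sigma$ is $\nu=(0,\nabla\varphi,-1)/\omega$. Since $w=0$ on $\Sigma$, the gradient of $w$ there is $-(BE,\Psi)\nu$. This proves \eqref{Zbc} for $\ell=1$.

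If $\ell=2$, this gradient vanishes on $\Sigma$, so $Z=0$ on $\Sigma$ and the Hessian of $w$ annihilates the tangent vectors. The Hessian is therefore $\nu\otimes\nu$ times its trace. By \eqref{Psi}, this trace equals $(AE,\Psi)$ on $\Sigma$. Hence $\partial_n^2w=\omega^{-2}(AE,\Psi)$, which is \eqref{Zbc}.

In both cases $Z(0)=0$ and $\nabla_{\sigma,x}Z(0)=(0,\dots,0,1)$.

\smallskip
\emph{Step 3. Scaling and hodograph transformation.} Put $r=1/(4\Lambda)$ and $\kappa=\sqrt r$. We write $(\sigma,x)=r\xi$, where $\xi=(\xi_0,\xi',\xi_n)$, and $z(\xi)=Z(r\xi)/r$. For $\Lambda_0$ large, $z$ is defined on
\[
\big\{|\xi_i|\leqslant2\ \ (0\leqslant i<n),\quad\varphi(r\xi')/r\leqslant\xi_n\leqslant2\big\}.
\]
It vanishes on the lower face of this set, and $\|z-\xi_n\|_{C^3}\leqslant Cr$ by Step 2. Therefore
\[
\xi\mapsto y=(\xi_0,\xi',z(\xi))
\]
is a diffeomorphism onto a set containing $\overline{\mathbb B_1^+}$, and it sends the lower face into $\{y_n=0\}$. On $\overline{\mathbb B_1^+}$, define $\psi$ and $\Theta$ by
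\[
\xi_n=y_n+\psi(y),\qquad\Psi(r\xi)=b+\kappa\,\Theta(y).
\]
Then
\begin{equation}\label{small}
\|\psi\|_{C^3}\leqslant Cr,\qquad\|\Theta\|_{C^3}\leqslant C\kappa,\qquad\psi(y_0,y',0)=\varphi(ry')/r .
\end{equation}
From now on $\partial_i=\partial/\partial y_i$ and $\psi_i=\partial_i\psi$. In the variables $y$, the derivative $\partial/\partial\xi_i$ becomes
\[
X_i=\partial_i-\frac{\psi_i}{1+\psi_n}\,\partial_n\qquad(0\leqslant i\leqslant n),
\]
and $z$ becomes $y_n$. Equations \eqref{Zeq} and \eqref{Psi} turn into
\begin{align}
-\sum_{i=0}^nX_i\Big(\frac{\psi_i}{1+\psi_n}\Big)&=\kappa^{4-2\ell}X_n^{\ell-1}(AE,b+\kappa\Theta)+G_0,\label{e1}\\
\sum_{i=0}^nX_i^2\Theta&=\kappa^3A^T(b+\kappa\Theta)+G_1.\label{e2}
\end{align}
Here $G_0$ and $G_1$ are the functions $r\,\partial_{x_n}^{\ell-1}(E,\Xi)$ and $\kappa^3\Xi$, expressed in the variables $y$. By \eqref{bounds}, their $C^1$ norms are at most $C4^{-k}$.

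On $\{y_n=0\}$ we have $\omega=(1+\sum_{i<n}\psi_i^2)^{1/2}$. Condition \eqref{Zbc} and the Robin condition turn into
\begin{align}
\partial_n\psi&=\frac{\omega^\ell}{1+\kappa(F,\Theta)}-1,\label{e3}\\
X_n\Theta&=\sum_{i<n}\psi_iX_i\Theta+\kappa\,\omega B^T(b+\kappa\Theta).\label{e4}
\end{align}

\smallskip
\emph{Step 4. Conclusion.} Let $W=(\psi,\Theta)$. Up to terms vanishing to second order in $(\nabla W,\nabla^2W)$, the left sides of \eqref{e1}, \eqref{e2} and \eqref{e4} are $-\Delta_y\psi$, $\Delta_y\Theta$ and $\partial_n\Theta$. Apart from $G_0$ and $G_1$, the right sides of \eqref{e1}--\eqref{e4} are sums of such second order terms and of terms containing a factor $\kappa$. For \eqref{e1} with $\ell=2$, this is because $X_nb=0$.

Hence $W$ solves a problem of the form \eqref{ell}, with $\|G\|_{C^1}\leqslant C4^{-k}$. The functions $P$ and $Q$ are holomorphic in polydiscs of a fixed radius $\varrho_0\leqslant1$, and for $\varrho\leqslant\varrho_0$ they satisfy
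\[
|P|+|Q|\leqslant C(\varrho^2+\kappa)\qquad\text{in the polydiscs of radius }\varrho .
\]
We first fix $\varrho$ such that $C\varrho\leqslant\epsilon_0/2$. We then take $\Lambda_0$ so large that $C\kappa\leqslant\epsilon_0\varrho/2$ and, by \eqref{small}, $\|W\|_{C^3}\leqslant\epsilon_0\varrho$. Lemma \ref{lemA} now applies. Let $\widetilde g$ be the first component of the function that it provides. By \eqref{small}, the function $g(x')=r\,\widetilde g(0,x'/r)$ has the required properties, with $c=h_0/4$.
\end{proof}

\begin{proposition}\label{reg}
Let $\Phi$ be a smooth solution of \eqref{adj} satisfying $(\mathrm H_1)$ or $(\mathrm H_2)$, and assume that $(F,\Phi(t_0,x_0))\neq0$ at a point $(t_0,x_0)\in J\times\gamma$.

\textup{(i)} The point $x_0$ is not wild.

\textup{(ii)} If $t\mapsto\Phi(t)$ extends to an entire function with values in $C^4(\overline\Omega)^N$, then $\Gamma_1$ is analytic near $x_0$.
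\end{proposition}

\begin{proof}
(i) Choose $\epsilon,c_0>0$ such that $[t_0-2\epsilon,t_0+2\epsilon]\subset J$ and, after changing the sign of $\Phi$ if necessary, $(F,\Phi(t,x_0))\geqslant c_0$ for $|t-t_0|\leqslant\epsilon$. Put
\[
\Lambda_k=\frac{1+\log(2k)}{\epsilon},\qquad a_j=\frac1{j\Lambda_k}\quad(1\leqslant j\leqslant2k).
\]
Following a classical construction \cite[\S1.3]{Ho}, let $\rho_k$ be the convolution of the uniform probability densities on the $2k$ intervals $[-a_j,a_j]$. Since $\sum_ja_j\leqslant\epsilon$, it is a probability density supported in $[-\epsilon,\epsilon]$. The derivative of the $j$-th factor is a measure of total variation $j\Lambda_k$. Differentiating each of the first $j$ factors once, we see that $\rho_k^{(j)}$ has total variation at most $\Lambda_k^jj!$ for $j\leqslant2k$.

The function
\[
\Phi_k=\frac{\rho_k*\Phi}{(F,(\rho_k*\Phi)(t_0,x_0))}
\]
is a smooth solution of \eqref{adj}, and it satisfies the same hypothesis $(\mathrm H_\ell)$ on $(t_0-\epsilon,t_0+\epsilon)\times\gamma$. Since $\partial_t^{i+j}(\rho_k*\Phi)=\rho_k^{(j)}*\partial_t^i\Phi$, it satisfies \eqref{time} with $\Lambda=\Lambda_k$ and
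\[
C_1=c_0^{-1}\max_{i\leqslant4,\ |t-t_0|\leqslant\epsilon}\|\partial_t^i\Phi(t)\|_{C^4(\overline\Omega)} .
\]
This constant does not depend on $k$, and $\Lambda_k\geqslant\Lambda_0$ for large $k$. By Proposition \ref{key}, the functions $f(s)=\varphi(se)$ satisfy the assumptions of Lemma \ref{lemB}, uniformly for $|e|=1$. Hence $\tau_m(x_0)\leqslant(C\log m)^m$ for large $m$.

(ii) Normalize $\Phi$ so that $(F,\Phi(t_0,x_0))=1$. By Cauchy's estimates and the inequality $(i+j)!\leqslant2^{i+j}i!\,j!$, there is $C_1$ such that \eqref{time} holds for all $k$ and all $\Lambda\geqslant2$. Apply Proposition \ref{key} with the fixed value $\Lambda=\max(2,\Lambda_0)$. We get a bounded sequence of holomorphic functions on a fixed polydisc, which converges to $\varphi$ at the real points. By Montel's theorem, $\varphi$ is analytic near $0$.
\end{proof}

\section{Uniqueness of continuation}

\begin{theorem}\label{main}
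Let $\gamma\subset\Gamma_1$ be wild and $T>2L(\gamma)$. A solution $\Phi$ of \eqref{adj} with initial data in $\mathcal X$ satisfies
\begin{equation}\label{obs}
D^T\Phi=0\quad\text{on }(0,T)\times\gamma
\end{equation}
if and only if its initial data belong to $\mathcal X_V$. In particular, \eqref{obs} implies $\Phi\equiv0$ if and only if $\rank(\R)=N$.
\end{theorem}

\begin{proof}
If the data belong to $\mathcal X_V$, then \eqref{obs} follows from Lemma \ref{alg} and (P1).

Conversely, assume \eqref{obs}. A mollification of $\Phi$ in time satisfies \eqref{obs} on a slightly shorter interval, which is still longer than $2L(\gamma)$. Since $\mathcal X_V$ is closed and invariant, (P3) allows us to assume that $\Phi$ is smooth. Consider the subspace
\[
S=\{E\in\rr^N:\ (E,\Phi)=0\text{ on }(0,T)\times\gamma\}.
\]
It contains $\im(D)$. Let $E\in S$, so that $(\mathrm H_1)$ holds with $J=(0,T)$. By Proposition \ref{reg}(i), $(BE,\Phi(t,x))=0$ for all $t\in J$ and all wild points $x\in\gamma$. These points are dense in $\gamma$, so $BE\in S$. Now $(\mathrm H_2)$ holds, and the same argument gives $AE\in S$. Thus $S$ is invariant for $A$ and $B$, and Lemma \ref{alg} yields
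\begin{equation}\label{incl}
\im(\R)\subset S .
\end{equation}

Let $E_1,\dots,E_d$ be a basis of $\im(\R)$, and let $w$ be the vector with components $(E_i,\Phi)$. Since $\im(\R)$ is invariant for $A$ and $B$, there are constant matrices $A_0,B_0$ such that
\[
w''-\Delta w+A_0w=0\ \text{ in }\rr\times\Omega,\qquad\partial_\nu w+B_0w=0\ \text{ on }\rr\times\Gamma_1 .
\]
By \eqref{incl}, $w=\partial_\nu w=0$ on $(0,T)\times\gamma$. Let $\mathbb B$ be a small ball centered at a point of $\gamma$. The extension of $w$ by zero solves the same equation in $(0,T)\times(\Omega\cup\mathbb B)$. We apply Lemma \ref{holm} with $O'=\mathbb B\setminus\overline\Omega$, and let the center of $\mathbb B$ run over $\gamma$. It follows that $w=0$ wherever $d_\Omega(x,\gamma)<\min(t,T-t)$.

Since $T>2L(\gamma)$, $w$ vanishes in $\Omega$ for $t$ near $T/2$. Hence the state of $\Phi$ at the time $T/2$ lies in $\mathcal X_V$, and so does its initial state by (P1).
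\end{proof}

In the infinite horizon, the logarithm in Definition \ref{wild} is not needed.

\begin{theorem}\label{infinite}
Let $\gamma\subset\Gamma_1$ be nowhere analytic. A solution of \eqref{adj} satisfies $D^T\Phi=0$ on $(0,+\infty)\times\gamma$ if and only if its initial data belong to $\mathcal X_V$.
\end{theorem}

\begin{proof}
Only the direct implication needs a proof. Let $\mathcal G$ be the generator of \eqref{adj} on the complexification of $\mathcal X$. It has compact resolvent, so its resolvent set is connected. The operator $\mathcal C(\Phi_0,\Phi_1)=D^T\Phi_0|_\gamma$ is bounded from $\mathcal X$ to $L^2(\gamma)^M$.

Let $X$ be the initial state. Taking the Laplace transform, we get $\mathcal C(\lambda-\mathcal G)^{-1}X=0$ for $\operatorname{Re}\lambda$ large, and hence on the whole resolvent set. For $-\operatorname{Re}\lambda$ large, this means that
\[
\int_{-\infty}^0e^{-\lambda t}\,\mathcal Ce^{t\mathcal G}X\,dt=0 .
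\]
Therefore $D^T\Phi=0$ on $\rr\times\gamma$.

Now convolve $\Phi$ in time, first with a mollifier and then with $\sqrt{\mu/\pi}\,e^{-\mu t^2}$. By (P3), the result is a smooth solution which is entire in $t$ with values in $C^4(\overline\Omega)^N$. Its observation still vanishes on $\rr\times\gamma$. The proof of Theorem \ref{main} applies to it, with Proposition \ref{reg}(ii) in place of (i), and shows that its data lie in $\mathcal X_V$. We conclude by letting $\mu\to+\infty$ and removing the mollifier.
\end{proof}

The next two propositions show that the time in Theorem \ref{main} is optimal, and that some assumption on the boundary is necessary.

\begin{proposition}\label{opt}
Let $\gamma\subset\Gamma_1$ be any non-empty open set and $T<2L(\gamma)$. Then some solution of \eqref{adj} with data outside $\mathcal X_V$ satisfies $\Phi=0$ on $(0,T)\times\gamma$.
\end{proposition}

\begin{proof}
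Diagonalize $B^T$, with eigenvalues $\beta_i$, and multiply the $i$-th component of $\Phi$ by $e^{\beta_i\theta(x)}$, where $\theta$ is smooth and $\partial_\nu\theta=1$ on $\Gamma_1$. The Robin condition becomes the Neumann condition, and only lower order terms appear in the equations. So the solutions propagate with speed at most $1$ for the distance $d_\Omega$.

Choose a small closed ball in $\Omega$ at a distance greater than $T/2$ from $\gamma$. Since $V\neq\rr^N$, we can prescribe at the time $T/2$ smooth data which are supported in this ball and do not lie in $\mathcal X_V$. The corresponding solution has the required properties.
\end{proof}

\begin{proposition}\label{ball}
Let $\Omega$ be a ball with $\Gamma_0=\emptyset$, or a spherical shell whose inner sphere is $\Gamma_0$. Let
\[
A^T=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix},\qquad
B^T=\begin{pmatrix}0&0&0\\0&0&0\\0&-1&1\end{pmatrix},\qquad
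D=\begin{pmatrix}0\\0\\1\end{pmatrix}.
\]
Then $\rank(\R)=3$, but infinitely many linearly independent solutions of \eqref{adj} satisfy $D^T\Phi=0$ on $\rr\times\Gamma_1$.
\end{proposition}

\begin{proof}
Since $B^2=B$, the matrix $B$ is similar to a symmetric one. The vectors $D$, $AD=(1,0,0)^T$ and $BD=(0,-1,1)^T$ span $\rr^3$.

Let $u$ be any radial eigenfunction: $-\Delta u=\lambda u$, with $u=0$ on $\Gamma_0$ and $\partial_\nu u=0$ on $\Gamma_1$. The radial solutions of this equation which are regular at the center (for the ball), or which vanish on $\Gamma_0$ (for the shell), are the multiples of $u$. Moreover $u\neq0$ on $\Gamma_1$. So $\lambda$ is not an eigenvalue of the radial Dirichlet problem, and there is a radial function $v$ with $\Delta v+\lambda v=u$ in $\Omega$ and $v=0$ on $\Gamma$. Let $a$ be the constant value of $\partial_\nu v/u$ on $\Gamma_1$. Then
\[
\Phi=\cos(\sqrt\lambda\,t)\,(u,\,au,\,v)^T
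\]
solves \eqref{adj}, and its third component vanishes on $\Gamma_1$.
\end{proof}

\begin{rem}
In \cite[\S5]{LR21}, the uniqueness of continuation is left open for the system
\[
u''-\Delta u=0,\qquad v''-\Delta v+u=0,
\]
with $\partial_\nu u+\alpha u=\partial_\nu v+\beta v=0$ on $\Gamma_1$ and the observation $d_1u+d_2v$, where $d_2\neq0$. Here $\rank(\R)=2$. By Theorem \ref{main}, uniqueness holds in finite time for all $\alpha,\beta,d_1$ whenever $\Gamma_1$ has a wild piece. It can fail on the ball $\{|x|<R\}$ with $\Gamma_0=\emptyset$. Indeed, if $\alpha=0$, $\beta\neq0$ and $d_1/d_2=R/(n\beta)$, the observation vanishes for
\[
u=1,\qquad v=\frac{|x|^2-R^2}{2n}-\frac R{n\beta}.
\]
\end{rem}

\section{Approximate boundary null controllability}

In the rest of the paper, the controls belong to $L^2((0,T)\times\Gamma_1)^M$ and are extended by zero for $t>T$.

\begin{definition}
System \eqref{sys} is \emph{approximately null controllable} at the time $T$ if for each initial state in $\mathcal Y$ there is a sequence of controls $\{H_j\}$ such that the corresponding solutions $U_j$ tend to $0$, componentwise, in
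\begin{equation}\label{space}
C^0_{loc}([T,+\infty);\mathcal H_0)\cap C^1_{loc}([T,+\infty);\mathcal H_{-1}).
\end{equation}
\end{definition}

By Proposition \ref{wp}, the sequence $\{U_j\}$ converges in \eqref{space} if and only if the states $(U_j(T),U_j'(T))$ converge in $\mathcal Y$.

\begin{theorem}\label{control}
Let $\gamma\subset\Gamma_1$ be wild and $T>2L(\gamma)$.

\textup{(i)} The set of states reached from zero at the time $T$, by controls supported in $\gamma$, has the closure $\mathcal Y_{\im(\R)}$ in $\mathcal Y$. The same is true for controls on the whole of $\Gamma_1$.

\textup{(ii)} For either class of controls, system \eqref{sys} is approximately null controllable at the time $T$ if and only if $\rank(\R)=N$.

For $T<2L(\gamma)$, it is never approximately null controllable by controls supported in $\gamma$.
\end{theorem}

\begin{proof}
Every continuous linear form on $\mathcal Y$ can be written as
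\[
(U_0,U_1)\mapsto\langle(U_1,-U_0),(\Phi(T),\Phi'(T))\rangle
\]
for a solution $\Phi$ of \eqref{adj}. By \eqref{dual}, this form vanishes on the states reached by controls supported in $\gamma$ if and only if \eqref{obs} holds. By Theorem \ref{main}, this means that $(\Phi(T),\Phi'(T))\in\mathcal X_V$. The annihilator of $\mathcal X_V$ is $\mathcal Y_{\im(\R)}$, so the Hahn--Banach theorem gives the first assertion of (i). The second follows from (P2).

As the initial state runs over $\mathcal Y$, so does the uncontrolled state at the time $T$. Hence approximate null controllability is equivalent to the density of the reachable set, and (ii) follows from (i). The last assertion follows in the same way from Proposition \ref{opt}.
\end{proof}

In particular, on a generic domain, a single control suffices for any number of equations in any time $T>2L(\Gamma_1)$, provided that the algebra generated by $A$ and $B$ has a cyclic vector.

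\section{Approximate boundary synchronization by $p$-groups}

Let $1\leqslant p<N$, and divide the components of $U$ into $p$ non-empty groups. Let $C_p$ be an $(N-p)\times N$ matrix whose kernel consists of the vectors which are constant on each group.

\begin{definition}[\cite{LR18,LR21}]
System \eqref{sys} is \emph{approximately synchronizable by $p$-groups} at the time $T$ \emph{in the consensus sense} if for each initial state in $\mathcal Y$ there are controls $\{H_j\}$ such that $C_pU_j\to0$ in \eqref{space}. It is so \emph{in the pinning sense} if the controls can be chosen such that, in addition, $\{U_j\}$ converges in \eqref{space}.
\end{definition}

Let $K$ be the largest subspace of $\Ker(C_p)$ which is invariant for $A$ and $B$. Let $K_A\supset K$ be the largest one which is invariant for $A$, so that
\[
K_A^\perp=\sum_{i\geqslant0}\im\big((C_pA^i)^T\big).
\]
The subspace $K_A$ underlies the induced synchronization of Li and Rao \cite{Book,LR24}. The conditions of $C_p$-compatibility for $A$ and $B$ in \cite{LR21} say exactly that $K=\Ker(C_p)$. We do not assume them.

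\begin{theorem}\label{sync}
Assume that $\Gamma_1$ contains a wild set $\gamma$, and let $T>2L(\gamma)$. The following assertions are equivalent.

\textup{(a)} $\im(\R)+K=\rr^N$.

\textup{(b)} System \eqref{sys} is approximately synchronizable by $p$-groups at the time $T$ in the pinning sense.

\textup{(c)} It is so in the consensus sense, and the controls can be chosen such that the states $(U_j(T),U_j'(T))$ are bounded in $\mathcal Y$.

If $K=K_A$, they are also equivalent to the following one.

\textup{(d)} System \eqref{sys} is approximately synchronizable by $p$-groups at the time $T$ in the consensus sense.
\end{theorem}

\begin{proof}
Let $U^0$ denote the uncontrolled solution with the given initial state. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear.

\smallskip
(a)$\Rightarrow$(b). Write the state of $U^0$ at the time $T$ as $Y_1+Y_2$, with $Y_1\in\mathcal Y_K$ and $Y_2\in\mathcal Y_{\im(\R)}$. By Theorem \ref{control}(i), there are controls for which $(U_j(T),U_j'(T))\to Y_1$. Then $U_j$ converges in \eqref{space} to the uncontrolled solution whose state at the time $T$ is $Y_1$. By (P1), this solution takes its values in $K\subset\Ker(C_p)$.

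\smallskip
(c)$\Rightarrow$(a). If (a) fails, there is a unit vector $E\in V\cap K^\perp$. Take $0\neq f\in\mathcal H_0$, and choose the initial state such that $U^0(T)=fE$. By (P2), $(E,U_j(T))=f$ for all $j$.

A subsequence of the states $(U_j(T),U_j'(T))$ converges weakly in $\mathcal Y$. Let $U$ be the uncontrolled solution whose state at the time $T$ is this limit. Then $(E,U(T))=f$, and $C_pU=0$ for $t\geqslant T$.

By (P3), the mollifications of $U$ in time are smooth solutions of a system of the form \eqref{adj}, with $A,B$ in place of $A^T,B^T$. They satisfy $C_pU=0$ on $(T+1,+\infty)\times\gamma$. We apply Theorem \ref{main} to this system, after a translation in time, with $C_p$ in place of $D^T$. By Lemma \ref{alg}, the corresponding subspace $V$ is $K$. Hence the mollifications take their values in $K$ at all times, and so does $U$. Thus $(E,U(T))=0$, a contradiction.

\smallskip
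(d)$\Rightarrow$(a) when $K=K_A$. We show that (d) always implies
\begin{equation}\label{nec}
\im(\R)+K_A=\rr^N .
\end{equation}
Otherwise there is a unit vector $E\in V\cap K_A^\perp$. Choose the initial state such that $U^0(T+1)=fE$, with $0\neq f\in\mathcal H_0$. We have
\[
C_pA^{i+1}U_j=-(\partial_t^2-\Delta)\,C_pA^iU_j .
\]
By induction, $C_pA^iU_j\to0$ in $\mathcal D'((T,+\infty)\times\Omega)$ for every $i$. Hence $(E,U_j)\to0$ in this space. But $(E,U_j)=(E,U^0)$ by (P2), and this function is continuous in $t$ and equals $f$ at the time $T+1$. This is a contradiction.
\end{proof}

\begin{corollary}\label{Np}
Under the assumptions of Theorem \ref{sync}, consider the matrices $D$ which realize the approximate synchronization by $p$-groups in the pinning sense. The minimum of $\rank(\R)$ over these matrices is
\[
\min\{\dim S:\ S\text{ is invariant for }A\text{ and }B,\ \ S+K=\rr^N\}.
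\]
If $K=K_A$, the same formula holds in the consensus sense.
\end{corollary}

\begin{proof}
The subspace $\im(\R)$ is invariant for $A$ and $B$. Conversely, every non-zero invariant subspace $S$ equals $\im(\R)$ when $\im(D)=S$. It remains to use condition (a) of Theorem \ref{sync}.
\end{proof}

\begin{rem}
Let $N_p$ be the minimal rank for the consensus sense. In \cite[\S7]{LR21}, the case $N_p=N-p$ is characterized. For $N_p>N-p$, it is asked there whether the compatibility conditions are necessary and whether the synchronization is in the pinning sense.

On our domains, Theorem \ref{sync} replaces the compatibility conditions by the exact condition (a), which can hold without them. It answers the second question positively, whatever the rank of $\R$, as soon as $K=K_A$. This equality holds under the compatibility conditions. It also holds for every $A$ when $B$ is a polynomial in $A$, and in particular for Neumann controls. When $K\neq K_A$, condition (a) is sufficient and \eqref{nec} is necessary for synchronization in the consensus sense, and we do not know the exact condition.
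\end{rem}

\end{document}
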